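\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\NA}{NA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Proximinality and spaceability under renormings]{On factor reflexive proximinal subspaces and the spaceability of the set of norm-attaining functionals under renormings}
\author{Claude}
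\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separable non-reflexive Banach space has an equivalent norm for which each infinite-dimensional closed subspace of norm-attaining functionals contains $c_0$. For this norm, every proximinal subspace with reflexive quotient has finite codimension, which gives a new characterization of reflexivity. The copy of $c_0$ cannot be avoided: if a space has the Radon--Nikod\'ym property and contains a complemented copy of $\ell_1$, then its norm-attaining functionals contain a copy of $c_0$ for \emph{every} equivalent norm. Consequently, an infinite-dimensional separable space with the Radon--Nikod\'ym property has a spaceable set of norm-attaining functionals under all renormings if and only if it is reflexive or contains a complemented copy of $\ell_1$. Among separable Asplund spaces, only the reflexive ones have this property.
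\end{abstract}

\subjclass[2020]{Primary 46B04; Secondary 46B03, 46B10, 46B20, 46B22, 41A65}
\keywords{Norm-attaining functionals, renormings, spaceability, proximinal subspaces, reflexivity, Radon--Nikod\'ym property}

\maketitle

\section{Introduction}

I.~Singer asked whether every infinite-dimensional Banach space has a proximinal subspace of codimension two \cite[Problem~2.1]{Singer}, and G.~Godefroy asked whether its set of norm-attaining functionals must contain a plane \cite[Problem~III]{Godefroy}. This paper is about the infinite-dimensional form of these problems, asked for a space together with all its renormings:
\begin{verse}
Which Banach spaces have, for every equivalent norm, a proximinal\\ subspace with infinite-dimensional reflexive quotient?

For which Banach spaces do the norm-attaining functionals contain,\\ for every equivalent norm, an infinite-dimensional closed subspace?
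\end{verse}

A closed subspace $Y$ of a Banach space $X$ is \emph{proximinal} if each point of $X$ has a nearest point in $Y$, and it is \emph{factor reflexive} if $X/Y$ is reflexive. We write $\NA(X)$ for the set of norm-attaining functionals, and we call it \emph{spaceable} if it contains an infinite-dimensional closed subspace of $X^*$. The two questions are linked by the fact that $Y^\perp\subset\NA(X)$ whenever $Y$ is proximinal and factor reflexive \cite[Lemma~2.2]{BG}.

The original problems were answered in the negative by Read \cite{Read} and Rmoutil \cite{Rmoutil}, by means of a renorming of $c_0$. Kadets, L\'opez, Mart\'{\i}n and Werner \cite{KLMW} obtained such norms on all subspaces of $\ell_\infty$ containing $c_0$, and Mart\'{\i}n \cite{Martin2} found norms for which $\NA(X)$ does not even contain a non-trivial cone. In \cite{Martin1}, he gave $n$-by-$n$ versions of the counterexamples and went on to the infinite-dimensional setting. In particular, \cite[Example~4.1]{Martin1} is a non-separable space with proximinal subspaces of each finite codimension, whose factor reflexive proximinal subspaces are all finite-codimensional, and whose set of norm-attaining functionals is not spaceable. All these constructions take place in spaces containing $c_0$. The method of \cite{KLMW} does not apply to spaces with the Radon--Nikod\'ym property (RNP), where $\NA(X)$ always contains the rational span of a linearly independent sequence \cite[Proposition~5.6]{KLMW}.

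Spaceability was studied by Bandyopadhyay and Godefroy \cite{BG}. They showed that it is impossible in Asplund spaces with the Dunford--Pettis property. They also showed that a separable Asplund space has \emph{some} norm with a spaceable set of norm-attaining functionals exactly when its dual contains an infinite-dimensional reflexive subspace \cite[Theorem~2.15]{BG}. None of these results decides our questions for James' space, for $\ell_1$, or for $\ell_1\oplus\ell_2$.

In section~\ref{sec:negative} we answer the first question for all separable spaces: only the reflexive ones qualify. More precisely, every separable non-reflexive space can be renormed so that each infinite-dimensional closed subspace of norm-attaining functionals contains $c_0$ (Theorem~\ref{thm:negative}). No assumption beyond non-reflexivity is needed, so the result applies even to spaces of codimension one in their bidual. James' theorem says that a space is reflexive when \emph{all} functionals attain their norm. We find that, for separable spaces, it is enough to have one infinite-dimensional reflexive subspace of such functionals for each equivalent norm (Corollary~\ref{cor:reflexive}).

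In section~\ref{sec:positive} we show that the exception made for $c_0$ is genuine. If $X$ has the RNP and contains a complemented copy of $\ell_1$, then $\NA(X)$ contains a copy of $c_0$, whatever the norm is (Theorem~\ref{thm:positive}). It was asked in \cite{Martin2} whether every non-reflexive space can be renormed so that its norm-attaining functionals contain no non-trivial cone. On $\ell_1$ one cannot even get rid of infinite-dimensional closed subspaces.

The two theorems are combined in section~\ref{sec:classification}. They answer the second question for separable spaces with the RNP, for separable Asplund spaces and, together with \cite{KLMW}, for spaces with an unconditional basis. One case of the second question remains open, namely that of spaces which fail the RNP, contain a complemented copy of $\ell_1$ and do not contain $c_0$.

Several ingredients have earlier sources. Lemma~\ref{lem:fonf} is a local form of Fonf's theorem that infinite-dimensional spaces with a countable boundary contain $c_0$ \cite{Fonf1,Fonf2}. Unit balls with few extremal points in non-reflexive spaces were built, for other purposes, by Godun, Lin and Troyanski \cite{GLT}. The rapidly decreasing sum over a dense sequence in Lemma~\ref{lem:asymmetric} is in the spirit of \cite{Read,KLMW}. Lemmas~\ref{lem:cover} and~\ref{lem:family} are a version of the description of separable spaces with the RNP due to Ghoussoub and Maurey \cite{GM}; we prove them because we need to work inside the bidual.

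\subsection{Notation and terminology}

All spaces are real, and $B_X$ is the closed unit ball of $X$. For a bounded set $C\subset X$ and $f\in X^*$ we put $h_C(f)=\sup f(C)$. For $Z\subset X^*$, the subspace of $X$ on which all elements of $Z$ vanish is $Z_\perp$. It is immediate from the definition that $Y$ is proximinal if and only if the quotient map sends $B_X$ onto $B_{X/Y}$. Besides the Eberlein--\v{S}mulian theorem, we use the following classical results.

\begin{itemize}
\item[(C1)] (Bessaga--Pe{\l}czy\'nski \cite{BP}.) In a space not containing $c_0$, a series $\sum y_k$ is unconditionally convergent whenever the sums $\sum_{i\leq k}\pm y_i$ are uniformly bounded. If $X^*$ contains $c_0$, then $X$ contains a complemented copy of $\ell_1$.
\item[(C2)] (Rosenthal \cite{Rosenthal}.) Every bounded sequence has a subsequence which is either weakly Cauchy or equivalent to the unit vector basis of $\ell_1$.
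\item[(C3)] (Stegall \cite{Stegall}.) Let $X$ have the RNP and let $\varphi$ be a bounded continuous function on a closed ball of $X$. Then there are $\xi\in X^*$ of arbitrarily small norm such that $\varphi-\xi$ has a strong minimum on that ball, that is, a minimum point to which all minimizing sequences converge.
\item[(C4)] (Sims--Yost \cite{SY}.) Every separable subspace of $X$ is contained in a separable closed subspace $X_0$ for which there is a linear isometry $E\colon X_0^*\to X^*$ with $(Ef)|_{X_0}=f$ for all $f\in X_0^*$.
\end{itemize}

\section{Renorming separable non-reflexive spaces}\label{sec:negative}

The following is our main result.

\begin{theorem}\label{thm:negative}
Let $X$ be a separable non-reflexive Banach space. Then there is an equivalent norm $\tri{\cdot}$ on $X$ such that
\begin{itemize}
\item[(a)] every infinite-dimensional closed subspace of $X^*$ contained in $\NA(X,\tri{\cdot})$ contains an isomorphic copy of $c_0$;
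\item[(b)] every factor reflexive proximinal subspace of $(X,\tri{\cdot})$ has finite codimension;
\item[(c)] if $X$ contains no complemented copy of $\ell_1$, then $\NA(X,\tri{\cdot})$ is not spaceable.
\end{itemize}
Moreover, the norm can be chosen to be smooth.
\end{theorem}

The new unit ball will be generated by larger and larger finite-dimensional balls, translated along a sequence with no weak cluster point. A maximizing sequence which uses infinitely many of these pieces is dragged out of $X$, unless it is balanced between the pieces and their opposites. We need two lemmas. The first provides a compact set which makes this balance impossible to keep on a whole plane of functionals.

\begin{lemma}\label{lem:asymmetric}
Let $X$ be a separable infinite-dimensional Banach space. There is a compact convex set $A\subset B_X$ such that $f\mapsto h_A(f)-h_A(-f)$ is not linear on any two-dimensional subspace of $X^*$.
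\end{lemma}

\begin{proof}
Let $\bigl((u_j,v_j)\bigr)_{j\in\N}$ be dense in $B_X\times B_X$. Define $U_j\colon\R^2\to X$ by $U_j(s,t)=su_j+tv_j$, so that $\|U_j\|\leq\sqrt2$ for the Euclidean norm. Let $\Pi_j$ be a regular polygon with $3^j$ vertices on the unit circle, let $r_j=2^{-j^2}$, and put
$$
A=\sum_{j=1}^\infty r_jU_j(\Pi_j).
$$
This is a compact convex subset of $B_X$.

Suppose that the function in the statement is linear on the span of two linearly independent functionals $f,g$, and let $T=(f,g)\colon X\to\R^2$. Then the planar convex set
$$
K=T(A)=\sum_{j=1}^\infty K_j,\qquad K_j=r_jTU_j(\Pi_j),
$$
has a centre of symmetry. For a planar compact convex set $L$ and a unit vector $\theta$, let $\lambda(L,\theta)$ be the length of the face of $L$ with outer normal $\theta$. A face of a sum is the sum of the corresponding faces, so $\lambda(K,\theta)=\sum_j\lambda(K_j,\theta)$. By symmetry, $\lambda(K,\theta)=\lambda(K,-\theta)$.

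As $T$ is onto, there is $c>0$ such that, for infinitely many $j$, we have $\|TU_jw\|\geq c\|w\|$ for all $w\in\R^2$. Fix such a $j$. The polygon $K_j$ has $3^j$ edges, each of length at least $4cr_j3^{-j}$, and no two of them are parallel because $3^j$ is odd. For $i<j$ there are at most $3^i$ unit vectors $\theta$ with $\lambda(K_i,\theta)>0$, and $\sum_{i<j}3^i<3^j$. Hence some edge of $K_j$ has an outer normal $\theta$ such that $\lambda(K_i,-\theta)=0$ for all $i\leq j$. It follows that
$$
4cr_j3^{-j}\leq\lambda(K,\theta)=\lambda(K,-\theta)\leq\sum_{i>j}\diam K_i\leq6\|T\|r_{j+1}.
$$
This says that $4c\leq3\|T\|(3/4)^j$, which is false for large $j$.
\end{proof}

The second lemma is the local version of Fonf's theorem mentioned in the introduction.

\begin{lemma}\label{lem:fonf}
Let $X$ be a Banach space, let $K_1\subset K_2\subset\cdots$ be non-empty compact subsets of $B_X$, and let $Z_0$ be an infinite-dimensional closed subspace of $X^*$. Suppose that there are $f_0\in X^*$, a compact set $A\subset X$ and $\eta>0$ such that every element of
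$$
U=\{f_0+z\colon z\in Z_0,\ |z|\leq\eta\text{ on }A\}
$$
is non-zero and attains its norm at a point of $\bigcup_nK_n$. Then $Z_0$ contains $c_0$.
\end{lemma}

\begin{proof}
We may assume that $\eta\leq1$. For $f\in X^*$ put
$$
p_n(f)=\max_{x\in K_n}|f(x)|,\qquad q(f)=\max\Bigl\{\|f\|,\ \sup_{n}\bigl(1+\tfrac1n\bigr)p_n(f)\Bigr\}.
$$
Then $q$ is an equivalent norm on $X^*$, and $q(f)>\|f\|$ for $f\in U$. Let $\eps_k=2^{-k}\eta$. Choose norm-one elements $z_k\in Z_0$ with $|z_k|\leq\eps_k$ on $A\cup K_k$; it suffices that $z_k$ vanishes on a finite $\eps_k$-net of this set. Put $M_k=q(f_0)+2\sum_{i\leq k}\eps_i$ and $M=q(f_0)+2$, so that $M_k\leq M$. Inductively, let $t_k$ be the largest number in $[0,1]$ such that
$$
q\Bigl(f_0+\sum_{i\leq k}\pm t_iz_i\Bigr)\leq M_k\qquad\text{for all choices of signs}.
$$
The value $0$ is always admissible, so $t_k$ is well defined.

Assume that $Z_0$ does not contain $c_0$. By (C1), the series $\sum t_kz_k$ converges unconditionally. Therefore $t_k\to0$, and
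$$
\Sigma=\Bigl\{f_0+\sum_{i=1}^\infty\theta_it_iz_i\colon\theta_i\in\{-1,0,1\}\Bigr\}
$$
is a compact subset of $U$. So there is $0<\delta\leq1$ such that $q(f)\geq\|f\|+3\delta$ for all $f\in\Sigma$.

Let $k\geq M/(2\delta)$, let $f=f_0+\sum_{i<k}\pm t_iz_i$, and let $g=f\pm\delta z_k$. For $n\leq k$,
$$
\bigl(1+\tfrac1n\bigr)p_n(g)\leq q(f)+2\eps_k\leq M_k.
$$
Besides, $\|g\|\leq\|f\|+\delta\leq M_{k-1}-2\delta$, so for $n>k$,
$$
\bigl(1+\tfrac1n\bigr)p_n(g)\leq\bigl(1+\tfrac1k\bigr)\|g\|\leq M_{k-1}-2\delta+\tfrac Mk\leq M_k.
$$
Thus $q(g)\leq M_k$ for all choices of signs, which gives $t_k\geq\delta$. This contradicts $t_k\to0$.
\end{proof}

We can now construct the norm.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Since $X$ is not reflexive, it has a bounded sequence with no weakly convergent subsequence. By (C2), after passing to a subsequence and multiplying by a constant, we get a bounded sequence $(x_n)$ satisfying one of the following:
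\begin{itemize}
\item[(I)] $(x_n)$ converges weak-star to some $e\in X^{**}$ with $\dist(e,X)>2$;
\item[(II)] $\bigl\|\sum_n\gamma_nx_n\bigr\|\geq3\sum_n|\gamma_n|$ for all finitely supported $(\gamma_n)$.
\end{itemize}
In case (II), let $e\in X^{**}$ be any weak-star cluster point of $(x_n)$. Let $A$ be given by Lemma~\ref{lem:asymmetric}, let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces with dense union, and define
$$
C_n=x_n+B_{E_n}+A,\qquad B=\overline{\operatorname{conv}}\,\bigcup_{n\in\N}\bigl(C_n\cup(-C_n)\bigr).
$$
Each $C_n$ is compact and convex. The set $B$ is bounded and symmetric, and it contains $\frac12(C_n-C_n)\supset B_{E_n}$ for every $n$, hence $B_X$. So it is the unit ball of an equivalent norm $\tri{\cdot}$. We use the same symbol for the dual norm, keeping $\|\cdot\|$ for the original ones. Finally, put
$$
K_n=\bigcup_{i\leq n}\bigl(C_i\cup(-C_i)\bigr),\qquad\psi(f)=2e(f)+h_A(f)-h_A(-f)\quad(f\in X^*).
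$$

\medskip
\noindent\emph{Claim. If $f\in\NA(X,\tri{\cdot})$ and $\psi(f)\neq0$, then $f$ attains its norm at a point of $\bigcup_nK_n$.}
\medskip

Suppose not. Then all the numbers
\begin{align*}
a_n&=\tri{f}-h_{C_n}(f)=\tri{f}-f(x_n)-\|f|_{E_n}\|-h_A(f),\\
b_n&=\tri{f}-h_{C_n}(-f)=\tri{f}+f(x_n)-\|f|_{E_n}\|-h_A(-f)
\end{align*}
are strictly positive. The sequence $(a_n+b_n)$ is non-increasing. Its limit $\rho$ is positive, since otherwise
$$
b_n-a_n=2f(x_n)+h_A(f)-h_A(-f)
$$
would tend to zero, and then $\psi(f)=0$.

Take $x\in B$ with $f(x)=\tri{f}$. It is the limit of a sequence of finite convex combinations
$$
y_k=\sum_n\alpha^k_nc^k_n-\sum_n\beta^k_nd^k_n,
$$
where $c^k_n,d^k_n\in C_n$, $\alpha^k_n,\beta^k_n\geq0$ and $\sum_n(\alpha^k_n+\beta^k_n)=1$. We have
\begin{equation}\label{eq:weights}
\sum_n\bigl(\alpha^k_na_n+\beta^k_nb_n\bigr)\leq\tri{f}-f(y_k)\longrightarrow0.
\end{equation}
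In particular, $\alpha^k_n\to0$ and $\beta^k_n\to0$ for each fixed $n$. Put $\gamma^k_n=\alpha^k_n-\beta^k_n$ and $w_k=\sum_n\gamma^k_nx_n$. As $B_{E_n}+A\subset2B_X$, we have $\|y_k-w_k\|\leq2$.

In case (I), both $(a_n)$ and $(b_n)$ converge, and at least one of the limits is positive. If $\lim b_n>0$, then $\inf b_n>0$, and \eqref{eq:weights} gives $\sum_n\beta^k_n\to0$. Therefore $w_k\to e$ weak-star, and so $\|x-e\|\leq2$, which is impossible. If $\lim a_n>0$, we get $\|x+e\|\leq2$ in the same way.

In case (II), \eqref{eq:weights} gives $\rho\sum_n\min\{\alpha^k_n,\beta^k_n\}\to0$, so $\|\gamma^k\|_1\to1$. As $\gamma^k\to0$ coordinatewise, there are arbitrarily large $k,l$ with $\|\gamma^k-\gamma^l\|_1>5/3$. For them,
$$
5<\|w_k-w_l\|\leq4+\|y_k-y_l\|,
$$
contradicting the convergence of $(y_k)$. The claim is proved.

Now let $Z\subset\NA(X,\tri{\cdot})$ be an infinite-dimensional closed subspace. Since $e$ is linear, Lemma~\ref{lem:asymmetric} provides $f_0\in Z$ with $\psi(f_0)\neq0$. Let
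$$
Z_0=\{z\in Z\colon e(z)=0\},\qquad\eta=|\psi(f_0)|/3.
$$
If $z\in Z_0$ and $|z|\leq\eta$ on $A$, then $|\psi(f_0+z)-\psi(f_0)|\leq2\eta$, so $\psi(f_0+z)\neq0$. Thus $f_0+z$ is non-zero and, by the claim, it attains its norm on $\bigcup_nK_n$. Lemma~\ref{lem:fonf}, applied in $(X,\tri{\cdot})$, shows that $Z$ contains $c_0$. This proves (a).

If $Y$ is proximinal and factor reflexive, then $Y^\perp$ is a reflexive subspace of $\NA(X,\tri{\cdot})$, so it is finite-dimensional by (a). This gives (b), and (c) follows from (a) and (C1).

For the last assertion, every separable Banach space has an equivalent smooth norm with the same set of norm-attaining functionals (see the proof of \cite[Theorem~9(4)]{DGS}, or \cite[Lemma~11]{KLM}). Property (a) depends only on this set, and we have just seen that it implies (b) and (c).
\end{proof}

In a reflexive space, all closed subspaces are proximinal and factor reflexive. So we obtain the announced characterization.

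\begin{corollary}\label{cor:reflexive}
For a separable infinite-dimensional Banach space $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is reflexive;
\item[(ii)] for every equivalent norm, $X$ has a factor reflexive proximinal subspace of infinite codimension;
\item[(iii)] for every equivalent norm, the set of norm-attaining functionals contains an infinite-dimensional reflexive subspace.
\end{itemize}
\end{corollary}

\begin{remark}
Separability cannot be dropped. Let $X$ be any renorming of $\ell_\infty(\Gamma)$, with $\Gamma$ uncountable. By a theorem of Partington \cite{Partington}, $X$ contains an isometric copy of $\ell_\infty$, hence of $L_\infty[0,1]$. By injectivity, the latter is the range of a norm-one projection $P$. Take a subspace $H$ of $L_1[0,1]$ isomorphic to $\ell_2$. The operator $x\mapsto(Px)|_H$ sends $B_X$ onto $B_{H^*}$, so its kernel is a factor reflexive proximinal subspace of infinite codimension.
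\end{remark}

\section{Spaces in which $c_0$ cannot be avoided}\label{sec:positive}

By (C1), a copy of $c_0$ can appear in Theorem~\ref{thm:negative}(a) only if $X$ contains a complemented copy of $\ell_1$. We show next that, in the presence of the RNP, it then always appears. The hypotheses below are isomorphic, so the conclusion holds for every equivalent norm. Separability is not required.

\begin{theorem}\label{thm:positive}
Let $X$ be a Banach space with the RNP which contains a complemented copy of $\ell_1$. Then there is a closed subspace $Z$ of $X^*$, isomorphic to $c_0$, such that
\begin{itemize}
\item[(a)] $Z\subset\NA(X)$;
\item[(b)] $(Z_1)_\perp$ is proximinal for every finite-dimensional subspace $Z_1$ of $Z$.
\end{itemize}
\end{theorem}

We will build a basis of $Z$ by perturbing a disjointly supported sequence in $\ell_\infty=\ell_1^*$ in two ways. Small perturbations keep the norming points of the bidual away from countably many sets which account for the points outside $X$. Large perturbations, placed on new coordinates, make the dual norm flat in the directions of all later coordinates, so that what has been achieved at one step survives the following ones. The first two lemmas produce the sets to be avoided.

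\begin{lemma}\label{lem:cover}
Let $X$ be a separable Banach space with the RNP and let $\eps>0$. Then $B_{X^{**}}$ is the union of countably many weak-star compact convex sets $S$, for each of which there are $x_S\in X$ and $\delta_S>0$ such that
$$
x\in X,\ \dist(x,S)<\delta_S\quad\Longrightarrow\quad\|x-x_S\|\leq\eps.
$$
\end{lemma}

\begin{proof}
Let $L\subset B_{X^{**}}$ be non-empty, weak-star compact and convex, and write $d_L(x)=\dist(x,L)$ for $x\in X$. By (C3), there are $\xi\in B_{X^*}$, $x_0\in2B_X$ and $0<\delta<1$ such that $\|x-x_0\|\leq\eps$ whenever $x\in2B_X$ and
\begin{equation}\label{eq:strongmin}
d_L(x)-\xi(x)\leq d_L(x_0)-\xi(x_0)+3\delta.
\end{equation}
Put $\alpha=\xi(x_0)-d_L(x_0)-\delta$ and
$$
S=\{l\in L\colon l(\xi)\geq\alpha\},\qquad L'=\{l\in L\colon l(\xi)\leq\alpha\}.
$$
If $x\in X$ and $\dist(x,S)<\delta$, then $\|x\|\leq2$, $d_L(x)<\delta$ and $\xi(x)>\alpha-\delta$, so \eqref{eq:strongmin} holds. Hence $S$ has the required property, with $x_S=x_0$ and $\delta_S=\delta$. On the other hand, every $l\in L'$ satisfies
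$$
\|x_0-l\|\geq\xi(x_0)-l(\xi)\geq d_L(x_0)+\delta.
$$

Start from $L_0=B_{X^{**}}$, put $L_{\beta+1}=L_\beta'$ as long as $L_\beta\neq\emptyset$, and take intersections at limit ordinals. The continuous functions $d_{L_\beta}$ increase with $\beta$. Whenever $L_{\beta+1}\neq\emptyset$, the increase is strict at some point of a fixed countable dense subset of $X$. A non-decreasing transfinite sequence of real numbers has only countably many strict increases, so $L_\beta=\emptyset$ for some countable $\beta$. The sets $S$ obtained along the way cover $B_{X^{**}}$.
\end{proof}

\begin{lemma}\label{lem:family}
Let $X$ be a separable Banach space with the RNP, let $V$ be the linear span of a dense sequence in $X$, and let $D_0\subset B_{X^*}$ be countable. Then there are a countable set $D$ with $D_0\subset D\subset B_{X^*}$ and a non-empty countable family $\mathcal L$ of subsets of $B_{X^{**}}$ such that:
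\begin{itemize}
\item[(a)] for each $L\in\mathcal L$ there is $0<\kappa_L\leq1$ such that, for every finite set $F\subset V$, some $\xi\in D$ vanishes on $F$ and satisfies $l(\xi)\geq\kappa_L$ for all $l\in L$;
\item[(b)] every $l\in B_{X^{**}}\setminus\bigcup\mathcal L$ coincides on $D$ with an element of $B_X$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V$ as an increasing union of finite-dimensional subspaces $E_n$. For $r\in\N$, let $\mathcal S_r$ be the covering given by Lemma~\ref{lem:cover} for $\eps=1/r$. For $S\in\mathcal S_r$ and $y\in B_{X^*}$, consider the weak-star compact convex set
$$
L=L(r,S,y)=\{l\in S\colon l(y)-y(x_S)\geq2/r\},
$$
and put $\kappa_L=\frac12\min\{\delta_S,1/r\}$. If $x\in X$, $l\in S$ and $\|x-l\|<2\kappa_L$, then $\|x-x_S\|\leq1/r$, so $\|l-x_S\|<2/r$ and $l\notin L$. Thus $L$ does not meet the weak-star closed convex set $E_n+\kappa_LB_{X^{**}}$. By separation, there is $\xi(r,S,y,n)\in B_{X^*}$ which vanishes on $E_n$ and is at least $\kappa_L$ on $L$. (If $L$ is empty, we take the zero functional.)

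Let $D\supset D_0$ be a countable symmetric subset of $B_{X^*}$ which is $1$-norming for $X$ and contains all the functionals $\xi(r,S,y,n)$ with $y\in D$. Such a set is obtained in countably many steps. Let $\mathcal L$ consist of the sets $L(r,S,y)$ with $y\in D$. Then (a) holds.

If $l\in B_{X^{**}}\setminus\bigcup\mathcal L$, then for each $r$ there is $x_r\in X$ with $|l(y)-y(x_r)|<2/r$ for all $y\in D$. As $D$ is $1$-norming, $(x_r)$ is a Cauchy sequence. Its limit coincides with $l$ on $D$, and therefore belongs to $B_X$.
\end{proof}

The last lemma produces flatness, and here the space $\ell_1$ is essential. We write $\ell_\infty^{>N}$ for the space of bounded sequences whose first $N$ coordinates vanish. Given an operator $Q\colon X\to\ell_1$, we denote its coordinate functionals by $q_i$, so that $(Q^*a)(x)=\sum_ia(i)q_i(x)$ for $a\in\ell_\infty$.

\begin{lemma}\label{lem:flat}
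Let $Q\colon X\to\ell_1$ be an operator with $\|Q\|\leq1$, let $V$ be a dense linear subspace of $X$, and let $g_1,\dots,g_m\in X^*$, $N\in\N$ and $b,\eta>0$ be given. Then there are $N'>N$, a finite set $F\subset B_X\cap V$, and disjointly supported $a_1,\dots,a_m\in\ell_\infty$ of norm at most $b$, with supports in $\{N+1,\dots,N'\}$, such that the map
$$
G(t)=\sum_{k=1}^mt_k(g_k+Q^*a_k)\qquad(t\in\R^m)
$$
has the following property. For every $t$ with $\|t\|_\infty=1$ there is $x\in F$ such that
$$
\|G(t)+Q^*a\|\leq\bigl(G(t)+Q^*a'\bigr)(x)+\eta
$$
for all $a,a'\in\ell_\infty^{>N'}$ of norm at most $b$.
\end{lemma}

\begin{proof}
Call $\mathbf a=(a_1,\dots,a_m)$ \emph{admissible} if the $a_k$ are finitely and disjointly supported elements of $\ell_\infty^{>N}$ of norm at most $b$. The corresponding map $G_{\mathbf a}$ satisfies $\|G_{\mathbf a}(t)\|\leq R\|t\|_\infty$, where $R=b+\sum_k\|g_k\|$. Let $\sigma=\eta/7$, and let $\mathcal N$ be a finite $(\sigma/R)$-net of the unit sphere of $(\R^m,\|\cdot\|_\infty)$, contained in that sphere and with $\nu$ elements. The function
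$$
\Phi(\mathbf a)=\sum_{s\in\mathcal N}\|G_{\mathbf a}(s)\|
$$
is bounded on admissible tuples. Choose $\mathbf a$ with $\Phi(\mathbf a)>\sup\Phi-\sigma$, and put $G=G_{\mathbf a}$. For each $s\in\mathcal N$, choose $x_s\in B_X\cap V$ with $G(s)(x_s)>\|G(s)\|-\sigma/\nu$, and let $F$ be the set of these points. Take $N'>N$ beyond the supports of the $a_k$ and so large that
$$
b\sum_{i>N'}|q_i(x_s)|\leq\sigma/\nu\qquad(s\in\mathcal N).
$$

Fix $s\in\mathcal N$ and a finitely supported $a\in\ell_\infty^{>N'}$ of norm at most $b$. Pick $k$ with $|s_k|=1$ and replace $a_k$ by $a_k+s_ka$. This gives an admissible tuple $\mathbf a'$ with $G_{\mathbf a'}(s)=G(s)+Q^*a$. For every $s'\in\mathcal N$, evaluation at $x_{s'}$ shows that
$$
\|G_{\mathbf a'}(s')\|\geq\|G(s')\|-2\sigma/\nu.
$$
Since $\Phi(\mathbf a')<\Phi(\mathbf a)+\sigma$, we conclude that
$$
\|G(s)+Q^*a\|\leq\|G(s)\|+3\sigma.
$$
By weak-star lower semicontinuity of the norm, this holds for all $a\in\ell_\infty^{>N'}$ of norm at most $b$. Hence, for $a,a'$ as in the statement,
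$$
\|G(s)+Q^*a\|\leq G(s)(x_s)+4\sigma\leq\bigl(G(s)+Q^*a'\bigr)(x_s)+5\sigma.
$$
Replacing $s$ by a point $t$ with $\|t-s\|_\infty\leq\sigma/R$ changes each side by at most $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Assume first that $X$ is separable. We will find $Z$, isomorphic to $c_0$, with the following property:
\begin{itemize}
\item[$(\star)$] if $f\in Z\setminus\{0\}$ and $l\in B_{X^{**}}$ satisfy $l(f)=\|f\|$, then $l$ coincides on $Z$ with an element of $B_X$.
\end{itemize}

Let $Q\colon X\to\ell_1$ be a surjective operator of norm one, and take $0<c\leq1$ such that $\|Q^*a\|\geq c\|a\|_\infty$ for all $a\in\ell_\infty$. Let $V$, $D$ and $\mathcal L$ be as in Lemma~\ref{lem:family}, with $D_0=\{q_i\colon i\in\N\}$. List all the pairs in $\N\times\mathcal L$, with repetitions allowed, as $(k_m,L_m)_{m\in\N}$, in such a way that $k_m\leq m$. Write $\kappa_m=\kappa_{L_m}$ and set
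$$
b_m=1+2^{-m},\qquad\tau_1=\frac c4,\qquad\tau_{m+1}=\frac{\kappa_m\tau_m}{16},\qquad\eta_m=\frac{\kappa_m\tau_m}8.
$$
Then $\tau_m\leq4^{-m}$, $\sum_m\tau_m\leq c/2$ and $\sum_{j>m}\tau_j\leq\eta_m$.

We construct integers $0=N_0<N_1<\cdots$ and functionals $z_1^m,\dots,z_m^m$ by induction. At step $m\geq1$, put $z_m^{m-1}=q_{N_{m-1}+1}$ and apply Lemma~\ref{lem:flat} to $z_1^{m-1},\dots,z_m^{m-1}$, with $N=N_{m-1}+1$, $b=b_m$ and $\eta=\eta_m$. Denote the resulting objects by $N_m$, $F_m$, $a_1^m,\dots,a_m^m$ and $G_m$. Choose $\xi_m\in D$ which vanishes on $F_m$ and is at least $\kappa_m$ on $L_m$. For $k\leq m$, define
$$
z_k^m=\begin{cases}z_k^{m-1}+Q^*a_k^m&\text{if }k\neq k_m,\\ z_k^{m-1}+Q^*a_k^m-\tau_m\xi_m&\text{if }k=k_m.\end{cases}
$$

Let $u_k\in\ell_\infty$ be the coordinatewise sum of the $(N_{k-1}+1)$-th unit vector and all the $a_k^m$ with $m\geq k$. The $u_k$ are disjointly supported, and $1\leq\|u_k\|_\infty\leq3/2$. For $t\in c_0$, put
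$$
f_t=Q^*\Bigl(\sum_{k=1}^\infty t_ku_k\Bigr)-\sum_{m=1}^\infty t_{k_m}\tau_m\xi_m.
$$
Then $\frac c2\|t\|_\infty\leq\|f_t\|\leq2\|t\|_\infty$, so $Z=\{f_t\colon t\in c_0\}$ is a closed subspace isomorphic to $c_0$.

Let us prove $(\star)$ for $f=f_t$ and $l$. Normalizing and changing signs, we may assume that $t_k=1=\|t\|_\infty$ for some $k$. For $m\geq k$, the vector $t^{(m)}=(t_1,\dots,t_m)$ has norm one, and the construction gives
$$
f=G_m(t^{(m)})+Q^*v_m-t_{k_m}\tau_m\xi_m+w_m.
$$
Here $v_m$ is the part of $\sum_jt_ju_j$ beyond $N_m$, so $\|v_m\|_\infty\leq b_{m+1}$, and $w_m=-\sum_{j>m}t_{k_j}\tau_j\xi_j$, so $\|w_m\|\leq\eta_m$.

Let $a\in\ell_\infty^{>N_m}$ with $\|a\|_\infty\leq b_m-b_{m+1}=2^{-m-1}$, and let $x\in F_m$ be the point which Lemma~\ref{lem:flat} associates with $t^{(m)}$. As $\xi_m(x)=0$,
\begin{align*}
l\bigl(G_m(t^{(m)})+Q^*(v_m+a)\bigr)&\leq\bigl(G_m(t^{(m)})+Q^*v_m\bigr)(x)+\eta_m\\
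&=f(x)-w_m(x)+\eta_m\leq\|f\|+2\eta_m.
\end{align*}
The left-hand side equals $\|f\|+t_{k_m}\tau_ml(\xi_m)-l(w_m)+l(Q^*a)$. Therefore
\begin{equation}\label{eq:key}
t_{k_m}\tau_m\,l(\xi_m)+l(Q^*a)\leq3\eta_m.
\end{equation}

We use this inequality twice. First, given $L\in\mathcal L$, choose $m$ with $(k_m,L_m)=(k,L)$ and take $a=0$. We get $l(\xi_m)\leq3\kappa_m/8$, so $l\notin L$. By Lemma~\ref{lem:family}(b), there is $x_0\in B_X$ which coincides with $l$ on $D$, in particular at all the $q_i$ and all the $\xi_m$.

Second, \eqref{eq:key} gives, for all $m\geq k$ and all $a\in\ell_\infty^{>N_m}$,
$$
|l(Q^*a)|\leq2^{m+1}(3\eta_m+\tau_m)\|a\|_\infty\leq2^{2-m}\|a\|_\infty.
$$
Letting $m\to\infty$, we obtain for every $u\in\ell_\infty$ that
$$
l(Q^*u)=\lim_{m\to\infty}\sum_{i\leq N_m}u(i)\,l(q_i)=\sum_{i=1}^\infty u(i)\,q_i(x_0)=(Q^*u)(x_0).
$$
Hence $l$ and $x_0$ coincide on $Z$, and $(\star)$ is proved.

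Assertion (a) follows from $(\star)$ and the Hahn--Banach theorem. For (b), let $Z_1\subset Z$ be finite-dimensional, and let $\zeta\in Z_1^*$ have norm one. Pick a norm-one $f\in Z_1$ with $\zeta(f)=1$, and extend $\zeta$ to some $l\in B_{X^{**}}$. By $(\star)$, $\zeta$ is the restriction to $Z_1$ of an element of $B_X$. Thus the quotient map from $X$ onto $X/(Z_1)_\perp=Z_1^*$ sends $B_X$ onto $B_{Z_1^*}$, which means that $(Z_1)_\perp$ is proximinal.

For a general $X$, use (C4) to find $X_0$ and $E$ such that $X_0$ contains the given complemented copy of $\ell_1$. Then $X_0$ is separable and satisfies the hypotheses, so there is $Z\subset X_0^*$ as above. Each $Ef$ has the same norm as $f$ and the same values on $X_0$. Hence $E(Z)$ satisfies (a) and (b) in $X$, the required points being found in $B_{X_0}$.
\end{proof}

\section{Spaceability under every renorming}\label{sec:classification}

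We now turn to the second question of the introduction.

\begin{theorem}\label{thm:classification}
Let $X$ be a separable infinite-dimensional Banach space, and consider the following statements:
\begin{itemize}
\item[(i)] $X$ is reflexive, or it has the RNP and contains a complemented copy of $\ell_1$;
\item[(ii)] the set of norm-attaining functionals is spaceable for every equivalent norm on $X$;
\item[(iii)] $X$ is reflexive, or it does not contain $c_0$ and contains a complemented copy of $\ell_1$.
\end{itemize}
Then \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} implies \textup{(iii)}. The three statements are equivalent if $X$ has the RNP, if $X$ contains $c_0$, or if $X$ contains no complemented copy of $\ell_1$.
\end{theorem}

\begin{proof}
The first implication is trivial for reflexive spaces and follows from Theorem~\ref{thm:positive} otherwise. Assume (ii), with $X$ not reflexive. By Theorem~\ref{thm:negative}(c), $X$ contains a complemented copy of $\ell_1$. It does not contain $c_0$, because every separable space containing $c_0$ has an equivalent norm with no two-dimensional subspace of norm-attaining functionals \cite[Section~4]{KLMW}. So (iii) holds. Under any of the three additional assumptions, (iii) clearly implies (i).
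\end{proof}

\begin{corollary}
Let $X$ be a separable infinite-dimensional Banach space.
\begin{itemize}
\item[(a)] If $X$ is an Asplund space, then \textup{(ii)} holds if and only if $X$ is reflexive.
\item[(b)] If $X$ has the RNP (for instance, if it is a dual space), then \textup{(ii)} holds if and only if $X$ is reflexive or contains a complemented copy of $\ell_1$.
\item[(c)] If $X$ has an unconditional basis, then \textup{(ii)} holds if and only if $X$ does not contain $c_0$.
\end{itemize}
\end{corollary}

Indeed, Asplund spaces do not contain $\ell_1$, which gives (a), and (b) is contained in the theorem. For (c), a space with an unconditional basis which does not contain $c_0$ is isomorphic to a separable dual space, and it is either reflexive or contains a complemented copy of $\ell_1$ (see \cite[Section~1.c]{LT}).

The three spaces mentioned in the introduction behave as follows.

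\begin{example}
James' space can be renormed so that its set of norm-attaining functionals is not spaceable, although it is isomorphic to a dual space and has codimension one in its bidual. No renorming of $\ell_1$ has this property. For $\ell_1\oplus\ell_2$, the set of norm-attaining functionals contains a copy of $c_0$ under every equivalent norm, but under a suitable one it contains no infinite-dimensional reflexive subspace, despite the Hilbertian summand.
\end{example}

Our methods do not decide whether (ii) implies (i) in general. By Theorem~\ref{thm:classification}, this amounts to the following question.

\begin{problem}
Can every separable Banach space which fails the RNP be renormed so that its set of norm-attaining functionals contains no copy of $c_0$ and no other infinite-dimensional closed subspace?
\end{problem}

\end{document}
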